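\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[hidelinks]{hyperref}

\title{On Schatten class approximations and property (T) subfactors of ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{note}{Notation}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ovt}{\, \overline{\otimes}\,}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of Peterson's theorem that a property (T) subfactor of an ultrapower of a free group factor, with factorial relative commutant, lies in an ultraproduct of finite-dimensional subfactors. The main step is to observe that squaring a completely positive map halves its Schatten exponent, while property (T) repairs the resulting loss of accuracy. No malleable deformations, ultraproducts of bimodules, or forms of the theorem that injectivity implies hyperfiniteness are needed. We recover the facts that free group factors are not pseudomatricial and are not elementarily equivalent to property (T) factors.
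\end{abstract}

\maketitle

\section{Introduction}

Two II$_1$ factors are elementarily equivalent if they satisfy the same sentences in the continuous logic of Farah, Hart and Sherman \cite{FaHaSh14}, or, equivalently, if they have isomorphic ultrapowers. The first invariants for this relation came from central sequences, which Boutonnet, Chifan and Ioana used to separate a continuum of factors \cite{BoChIo17}. Full factors require other methods. Chifan, Ioana and Kunnawalkam Elayavalli constructed a full factor that is not elementarily equivalent to $L\mathbb F_2$ \cite{ChIoKE23}, and Peterson then brought deformation/rigidity theory to bear on the problem \cite{Pe26}. The first three theorems below are his, and carry the same numbers as in \cite{Pe26}. Our purpose is to give them a simpler proof.

\begin{thm}\label{thm:ee}
For $2 \leq n \leq \infty$, no property (T) factor is elementarily equivalent to $L\mathbb F_n$. This applies in particular to $L(\PSL_m(\mathbb Z))$ with $m \geq 3$.
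\end{thm}

A II$_1$ factor is called pseudomatricial if one of its ultrapowers is isomorphic to an ultraproduct of matrix algebras.

\begin{thm}\label{thm:pseudo}
For $2 \leq n \leq \infty$, the factor $L\mathbb F_n$ is not pseudomatricial.
\end{thm}

Ando and Goldbring have since obtained Theorem~\ref{thm:pseudo} in another way, by showing that matrix ultraproducts have trivial first-order fundamental group \cite{AnGo26}. In \cite{Pe26}, both theorems follow from a structural result, of which we know no other proof.

\begin{thm}\label{thm:main}
Let $2 \leq n \leq \infty$ and let $\cU$ be an ultrafilter on any set. Every property (T) subfactor $M \subset (L\mathbb F_n)^{\cU}$ whose relative commutant is a factor is contained in $\prod_{\iota \to \cU} A_\iota$ for some finite-dimensional subfactors $A_\iota \subset L\mathbb F_n$.
\end{thm}

Peterson's argument has three parts. He embeds $L\mathbb F_n$ into a larger factor carrying a malleable deformation, and runs a version of Connes's rigidity argument \cite{Co80} in the automorphism group of that factor. He develops weak containment for ultraproducts of bimodules. Finally, he extracts from the proofs in \cite{AD95, Ha85} a quantitative form of Connes's theorem that semi-discrete factors are hyperfinite \cite{Co76}.

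We work instead with completely positive maps on $N = L\mathbb F_n$ itself. The multipliers of Haagerup \cite{Ha79} approximate the identity, and each lies in some Schatten class on $L^2N$, although the exponent grows as the approximation improves. Lift a Kazhdan set of $M$ to finite subsets of $N$, and at each index take the least exponent $p \in \{2, 4, 8, \ldots\}$ for which some map in the Schatten $p$-class moves this subset by less than a fixed constant $\delta$. Property (T) improves the error from $\delta$ to $o(1)$ without changing $p$. Squaring the improved map halves $p$ and at most doubles the error, so minimality forces $p = 2$. A Hilbert--Schmidt map has a kernel in $L^2(N \ovt N^{\op})$. We replace the second leg of this kernel by a matrix model, and a sum with random phases then intertwines the Kazhdan set with a tuple of matrices.

Little about free groups enters. Say that a II$_1$ factor $N$ has the \emph{summable Haagerup property} if the identity is a pointwise $\|\cdot\|_2$-limit of symmetric subunital completely positive maps, each of which lies in some Schatten class on $L^2N$.

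\begin{thm}\label{thm:general}
The conclusion of Theorem~\ref{thm:main} holds with $L\mathbb F_n$ replaced by any separable II$_1$ factor $N$ that has the summable Haagerup property and embeds into an ultraproduct of matrix algebras.
\end{thm}

This is a special case of Peterson's conjecture that the Haagerup property suffices. We do not prove that conjecture, nor do we recover the results of \cite{Pe26} on arbitrary weakly coarse malleable deformations or on free products.

Several ideas below are borrowed. The gap in Proposition~\ref{prop:gap} is modeled on the open-and-closed argument of \cite[Theorem 5.2]{Pe26}, and self-improvement from property (T) also appears in \cite{KuTh19, AlLiTh26}. Repeated doubling is familiar from Popa's work on malleable deformations \cite{Po07}. The use of a matrix model in one tensor leg goes back to \cite{Co76}, and the random phases are Haagerup's \cite[Section 4]{Ha85}. What is new, to our knowledge, is the descent on the Schatten exponent and the direct passage from its output to matrices. Apart from textbook facts, the proof of Theorem~\ref{thm:general} quotes only the Connes--Jones inequality \eqref{eq:T}.

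\section{Preliminaries}

All von Neumann algebras carry a normal faithful tracial state $\tau$, subalgebras are unital, and bimodules are normal Hilbert bimodules. We write $\mathrm U(Q)$ for the unitary group of $Q$. Given an ultrafilter $\cU$ on a set $I$, we write $(x_\iota)^{\cU}$ for the element of the tracial ultraproduct represented by a bounded family $(x_\iota)_\iota$. Unitaries lift to unitaries and projections lift to projections. The ultrafilter is countably incomplete exactly when there are numbers $r_\iota > 0$ with $\lim_{\iota \to \cU} r_\iota = 0$.

When a group acts unitarily on a Hilbert space, the projection of a vector onto the invariant vectors lies in the closed convex hull of its orbit, as the element of least norm. Apply this to the conjugation action of $\mathrm U(Q)$ on a finite direct sum of copies of $L^2Q$, where $Q$ is a finite factor. For $F \subset Q$ finite and $\eps > 0$, we obtain unitaries $w_1, \ldots, w_r \in Q$ such that $T = \frac1r \sum_s \Ad w_s$ satisfies
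\begin{equation}\label{eq:dixmier}
\| T(x) - \tau(x) \|_2 < \eps, \qquad x \in F.
\end{equation}
Replacing $T$ by $T^*T$, we may assume that $T$ is self-adjoint on $L^2Q$, that is, $T$ is also equal to $\frac1r \sum_s \Ad w_s^*$.

A \emph{Markov map} on $Q$ is a completely positive map $\Phi: Q \to Q$ such that $\Phi(1) \leq 1$ and $\tau(\Phi(x) y) = \tau(x \Phi(y))$ for $x, y \in Q$. Then $\tau \circ \Phi \leq \tau$, so $\Phi$ is normal and, by the Schwarz inequality, extends to a self-adjoint contraction on $L^2Q$. Ultraproducts of Markov maps are Markov maps. The GNS construction gives a $Q$-$Q$ bimodule with a vector $\xi$ such that
\[
\langle x \xi y, \xi \rangle = \tau(\Phi(x) y), \qquad x, y \in Q.
\]
In particular, for $y \in Q$ and $u \in \mathrm U(Q)$ we have $\|\xi y\| \leq \|y\|_2$ and
\begin{equation}\label{eq:commutator}
\| u\xi - \xi u \|^2 = 2 \tau(\Phi(1)) - 2 \re \tau(\Phi(u) u^*).
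\end{equation}

We use property (T) in the following form, due to Connes and Jones \cite[Proposition 1]{CoJo85}. If $M$ is a property (T) factor, there are unitaries $u_0 = 1, u_1, \ldots, u_m \in M$ and $\kappa > 0$ such that every vector $\xi$ in every $M$-$M$ bimodule satisfies
\begin{equation}\label{eq:T}
\| \xi - P\xi \| \leq \kappa \max_j \| u_j \xi - \xi u_j \|,
\end{equation}
where $P$ is the projection onto the $M$-central vectors. Conversely, \eqref{eq:T} implies property (T).

Suppose $\Phi$ is a Markov map on some $Q \supset M$, with GNS vector $\xi$, and put $d = \max_j \|\Phi(u_j) - u_j\|_2$. From \eqref{eq:commutator} and \eqref{eq:T} we get
\begin{equation}\label{eq:close}
\|\xi\|^2 \geq 1 - d, \qquad \|\xi - P\xi\|^2 \leq 2\kappa^2 d.
\end{equation}
For example, let $\Phi$ be the conditional expectation of $M$ onto the von Neumann algebra generated by the $u_j$. Then $d = 0$ and $\xi$ is central, so \eqref{eq:commutator} gives $\|\Phi(u)\|_2 = 1$ for all $u \in \mathrm U(M)$. Thus \emph{the unitaries $u_j$ generate $M$}.

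\begin{note}
Throughout, $N$ is a II$_1$ factor. For $1 \leq p < \infty$, we let $\cS_p$ be the convex set of Markov maps on $N$ that belong to the Schatten $p$-class of $L^2N$. These sets increase with $p$. The summable Haagerup property says that for every finite $F \subset N$ and $\eps > 0$, some $\Phi \in \bigcup_p \cS_p$ satisfies $\|\Phi(x) - x\|_2 < \eps$ for all $x \in F$.
\end{note}

\section{Property (T) and descent on the Schatten exponent}

We begin with two operations that preserve the exponent.

\begin{lem}\label{lem:operations}
Let $\Phi \in \cS_p$.
\begin{enumerate}
\item If $v_1, \ldots, v_l \in \mathrm U(N)$ and $(t_1, \ldots, t_l)$ is a probability vector, then the map $x \mapsto \sum_{i,k} t_i t_k \, v_k \Phi(v_k^* x v_i) v_i^*$ belongs to $\cS_p$.
\item If $\Theta$ is a positive multiple of $\Phi$ and $b = \max(\Theta(1), 1)^{-1/2}$, then the map $x \mapsto b \Theta(b x b) b$ belongs to $\cS_p$.
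\end{enumerate}
\end{lem}
\begin{proof}
The first map is completely positive, as it compresses the positive matrix $(\Phi(v_k^* x v_i))_{k,i}$ when $x \geq 0$, and likewise at all matrix levels. Its value at $1$ is an average of contractions. On $L^2N$ it is a convex combination of the conjugates of $\Phi$ by the unitaries $x \mapsto v_k x v_i^*$, so it is self-adjoint and in the Schatten $p$-class.

The second map is completely positive. On $L^2N$ it equals $B \Theta B$, where $B(x) = bxb$ is bounded and self-adjoint. Its value at $1$ is $b\Theta(b^2)b \leq b \Theta(1) b \leq 1$.
\end{proof}

For the rest of this section, let $M \subset N^{\cU}$ be a property (T) subfactor such that $M' \cap N^{\cU}$ is a factor. Fix $u_0, \ldots, u_m$ and $\kappa$ as in \eqref{eq:T}, and unitary lifts $u_j = (u_{j,\iota})^{\cU}$ with $u_{0,\iota} = 1$. Set
\[
\gamma_\iota(p) = \inf_{\Phi \in \cS_p} \max_j \| \Phi(u_{j,\iota}) - u_{j,\iota} \|_2,
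\qquad \delta = \frac{1}{2 + 8\kappa^2}.
\]

\begin{prop}\label{prop:gap}
If exponents $p_\iota$ satisfy $\gamma_\iota(p_\iota) < \delta$ for all $\iota$, then $\lim_{\iota \to \cU} \gamma_\iota(p_\iota) = 0$.
\end{prop}
\begin{proof}
Let $\mathcal K$ be the convex set of maps $(\Phi_\iota)^{\cU}$ on $N^{\cU}$ with $\Phi_\iota \in \cS_{p_\iota}$. Since unitaries lift and continuous functional calculus is computed coordinatewise, $\mathcal K$ is stable under the operations of Lemma~\ref{lem:operations}, performed in $N^{\cU}$. Given $\eps > 0$, we will find $\Psi \in \mathcal K$ with $\|\Psi(u) - u\|_2 \leq 28\eps$ for all $u \in \mathrm U(M)$, which proves the proposition.

By hypothesis some $\Phi \in \mathcal K$ has $\max_j \|\Phi(u_j) - u_j\|_2 \leq \delta$. Let $\xi$ be its GNS vector and let $\eta = P\xi$. By \eqref{eq:close} we have $\|\eta\|^2 \geq 1/2$. The vector $\eta$ lies in the closed convex hull of $\{ v \xi v^* \mid v \in \mathrm U(M) \}$, and every vector $\zeta$ of this hull satisfies $\|\zeta y\| \leq \|y\|_2$ for $y \in N^{\cU}$. Hence there is $a \in N^{\cU}$, with $0 \leq a \leq 1$, such that $\langle \eta y, \eta \rangle = \tau(ay)$. For $u \in \mathrm U(M)$, centrality of $\eta$ gives
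\[
\tau(auy) = \langle u \eta y, \eta \rangle = \langle \eta y u, \eta \rangle = \tau(uay).
\]
So $a \in M' \cap N^{\cU}$, and $\tau(a) = \|\eta\|^2 \geq 1/2$.

Choose a convex combination $\zeta = \sum_i t_i v_i \xi v_i^*$, with $v_i \in \mathrm U(M)$, such that $\|\zeta - \eta\| \leq \eps/2$. Let $\Phi_1 \in \mathcal K$ be the map obtained from $\Phi$ by Lemma~\ref{lem:operations}(1), so that $\tau(\Phi_1(x) y) = \langle x \zeta y, \zeta \rangle$. For $u \in \mathrm U(M)$ and $y \in N^{\cU}$,
\[
| \tau( (\Phi_1(u) - au) y ) |
\leq | \langle u (\zeta - \eta), \zeta y^* \rangle | + | \langle u \eta y, \zeta - \eta \rangle |
\leq \eps \|y\|_2.
\]
Therefore $\|\Phi_1(u) - au\|_2 \leq \eps$.

As $M' \cap N^{\cU}$ is a factor, \eqref{eq:dixmier} provides unitaries $w_1, \ldots, w_r$ in it such that $\| \frac1r \sum_s w_s a w_s^* - \tau(a) \|_2 < \eps$. The map $\Phi_2 = \frac1r \sum_s \Ad w_s \circ \Phi_1 \circ \Ad w_s^*$ lies in $\mathcal K$ and satisfies $\|\Phi_2(u) - \tau(a) u\|_2 \leq 2\eps$. Thus $\Theta = \tau(a)^{-1}\Phi_2$ has norm at most $2$ on $L^2(N^{\cU})$, and
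\[
\|\Theta(u) - u\|_2 \leq 4\eps, \qquad u \in \mathrm U(M).
\]

Finally, put $b = \max(\Theta(1), 1)^{-1/2}$ and $\Psi(x) = b\Theta(bxb)b$, so that $\Psi \in \mathcal K$. We have $\|b - 1\|_2 \leq \|\Theta(1) - 1\|_2 \leq 4\eps$, hence $\|bub - u\|_2 \leq 8\eps$, and
\[
\|\Psi(u) - u\|_2 \leq \|\Theta(bub - u)\|_2 + \|\Theta(u) - u\|_2 + \|bub - u\|_2 \leq 28\eps. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:descent}
If $N$ has the summable Haagerup property, then $\lim_{\iota \to \cU} \gamma_\iota(2) = 0$.
\end{thm}
\begin{proof}
If $\Phi \in \cS_{2p}$, then $\Phi \circ \Phi \in \cS_p$ and $\|\Phi \circ \Phi(x) - x\|_2 \leq 2 \|\Phi(x) - x\|_2$. Hence $\gamma_\iota(p) \leq 2\gamma_\iota(2p)$.

By the summable Haagerup property, there is a least $p_\iota \in \{2, 4, 8, \ldots\}$ with $\gamma_\iota(p_\iota) < \delta$. Proposition~\ref{prop:gap} gives $\lim_{\iota \to \cU} \gamma_\iota(p_\iota) = 0$. For $\cU$-almost every $\iota$ we then have $\gamma_\iota(p_\iota/2) \leq 2\gamma_\iota(p_\iota) < \delta$, and so $p_\iota = 2$ by minimality.
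\end{proof}

\section{Hilbert--Schmidt maps and intertwining into matrix algebras}

Property (T) is not used in this section. We first convert a Hilbert--Schmidt map that almost fixes a tuple into a family of operators carrying the tuple close to a matrix algebra.

\begin{lem}\label{lem:kernel}
Suppose $N$ embeds into an ultraproduct of matrix algebras. Let $u_0 = 1, u_1, \ldots, u_m \in \mathrm U(N)$ and $\Phi \in \cS_2$ satisfy $\|\Phi(u_j) - u_j\|_2 < \eps$ for all $j$. Then there are a finite-dimensional subfactor $A \subset N$, unitaries $y_0 = 1, y_1, \ldots, y_m \in A$, and $c_1, \ldots, c_r \in N$ such that
\begin{equation}\label{eq:related}
\Big\| \sum_s c_s^* u_j c_s - y_j \Big\|_2 < \eps \quad (0 \leq j \leq m),
\qquad
\Big\| \sum_s c_s c_s^* - 1 \Big\|_2 < \eps.
\end{equation}
\end{lem}
\begin{proof}
Since $\Phi$ is Hilbert--Schmidt, it has a kernel $h \in L^2(N \ovt N^{\op})$, given by $\tau(\Phi(x) y) = \tau(h (x \otimes y^{\op}))$. Let $\xi$ be the GNS vector of $\Phi$. For a finite sum $z = \sum_i a_i \otimes b_i^{\op}$ we have $\tau(h z^*z) = \| \sum_i a_i \xi b_i \|^2 \geq 0$. By Kaplansky's density theorem it follows that $h \geq 0$, and then that $h$ is a $\|\cdot\|_2$-limit of elements $zz^*$ with $z$ such a finite sum.

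The map with kernel $zz^*$ is $\Phi_z(x) = \sum_{i,k} \tau(a_k^* x a_i) b_k^* b_i$, and its adjoint sends $1$ to $\sum_{i,k} \tau(b_i b_k^*) a_i a_k^*$. On $L^2N$ we have $\|\Phi_z - \Phi\| \leq \|zz^* - h\|_2$ and $\Phi = \Phi^*$. We can therefore choose $z$ so that, for all $j$,
\[
\Big\| \sum_{i,k} \tau(a_k^* u_j a_i) \, b_k^* b_i - u_j \Big\|_2 < \eps,
\qquad
\Big\| \sum_{i,k} \tau(b_i b_k^*) \, a_i a_k^* - 1 \Big\|_2 < \eps.
\]

Hold the scalars $\tau(a_k^* u_j a_i)$ and the operators $a_i a_k^*$ fixed. The left-hand sides are then continuous functions of finitely many joint $*$-moments of the $b_i$ and $u_j$. Embed $N$ into a matrix ultraproduct, lift the $b_i$ to matrices $\tilde b_i$ and the $u_j$ to unitary matrices $y_j$ with $y_0 = 1$, and take a suitable coordinate. We obtain $\tilde b_i$ and $y_j$ in a single matrix algebra $A$ with
\begin{equation}\label{eq:matrices}
\Big\| \sum_{i,k} \tau(a_k^* u_j a_i) \, \tilde b_k^* \tilde b_i - y_j \Big\|_2 < \eps,
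\qquad
\Big\| \sum_{i,k} \tau(\tilde b_i \tilde b_k^*) \, a_i a_k^* - 1 \Big\|_2 < \eps.
\end{equation}
Since $N$ is a II$_1$ factor, we may regard $A$ as a subfactor of $N$.

Take a self-adjoint average $T = \frac1r \sum_s \Ad w_s$ on $N$ as in \eqref{eq:dixmier}, and put $c_s = r^{-1/2} \sum_i a_i w_s \tilde b_i$. Then
\[
\sum_s c_s^* u_j c_s = \sum_{i,k} \tilde b_k^* \, T(a_k^* u_j a_i) \, \tilde b_i,
\qquad
\sum_s c_s c_s^* = \sum_{i,k} a_i \, T(\tilde b_i \tilde b_k^*) \, a_k^*.
\]
If $T$ is close enough to $\tau$ on these finitely many arguments, \eqref{eq:matrices} gives \eqref{eq:related}.
\end{proof}

The next proposition is a variant of \cite[Theorem 4.2]{Ha85}. With a factorial relative commutant it has a short proof. We truncate by a nearest point projection, as in \cite[Section 2]{AlLiTh26}.

\begin{prop}\label{prop:conjugate}
Let $u_j = (u_{j,\iota})^{\cU}$ and $y_j = (y_{j,\iota})^{\cU}$, for $0 \leq j \leq m$, be given by unitaries in $N$ with $u_{0,\iota} = y_{0,\iota} = 1$. Suppose that for each $\iota$ some finite family $(c_s)_s$ satisfies \eqref{eq:related} for $u_{j,\iota}$, $y_{j,\iota}$ and $\eps_\iota > 0$, where $\lim_{\iota \to \cU} \eps_\iota = 0$. If $\{u_0, \ldots, u_m\}' \cap N^{\cU}$ is a factor, then there is a unitary $v \in N^{\cU}$ with $u_j = v y_j v^*$ for all $j$.
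\end{prop}
\begin{proof}
Call $v \in N^{\cU}$ an intertwiner if $u_j v = v y_j$ for all $j$. We claim that for every nonzero projection $q \in N^{\cU}$ there is an intertwiner $v$ with $vq \neq 0$.

Lift $q$ to projections $q_\iota$. Fix $\iota$ with $\eps_\iota \leq 1/5$, and let $x = \sum_s \omega_s c_s$, where the $\omega_s$ are independent and uniformly distributed on the unit circle. Write $D(x) = \sum_{j=1}^m \|u_{j,\iota} x - x y_{j,\iota}\|_2^2$. Orthogonality of the $\omega_s$, together with \eqref{eq:related}, gives
\begin{align*}
\mathbb E \, \|x q_\iota\|_2^2 &= \tau\Big( q_\iota \sum_s c_s^* c_s \Big) \geq \tau(q_\iota) - \eps_\iota, \\
\mathbb E \, D(x) &= 2 \sum_{j=1}^m \re \tau\Big( \sum_s c_s^* c_s - y_{j,\iota}^* \sum_s c_s^* u_{j,\iota} c_s \Big) \leq 4m\eps_\iota.
\end{align*}
Moreover, $\mathbb E(\bar\omega_s \omega_t \bar\omega_{s'} \omega_{t'})$ vanishes unless $(s,s')$ equals $(t,t')$ or $(t',t)$, and so
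\[
\mathbb E \, \|x\|_4^4 = \Big\| \sum_s c_s^* c_s \Big\|_2^2 + \Big\| \sum_s c_s c_s^* \Big\|_2^2 - \sum_s \|c_s\|_4^4 \leq 3.
\]

Put $K = 4\tau(q)^{-1/2}$, and let $\hat x$ be the point nearest to $x$ in the closed convex set $\{ w \in N \mid \|w\| \leq K \} \subset L^2N$. The map $x \mapsto \hat x$ is $1$-Lipschitz and commutes with left and right multiplication by unitaries, so $D(\hat x) \leq D(x)$. Also
\[
\|x - \hat x\|_2 \leq \| x \, 1_{(K,\infty)}(|x|) \|_2 \leq \|x\|_4^2 / K,
\]
so $(\mathbb E \, \|\hat x q_\iota\|_2^2)^{1/2} \geq (\mathbb E \, \|x q_\iota\|_2^2)^{1/2} - \sqrt 3/K$. This is at least $\frac12 \tau(q)^{1/2}$ for $\cU$-almost every $\iota$. Consequently, for $\cU$-almost every $\iota$,
\[
\mathbb E \big( \|\hat x q_\iota\|_2^2 - \eps_\iota^{-1/2} D(\hat x) \big) \geq \tau(q)/4 - 4m\eps_\iota^{1/2} \geq \tau(q)/5.
\]
Let $v_\iota$ be a value of $\hat x$ at which the expression in parentheses is at least its mean. Then $\|v_\iota\| \leq K$, $\|v_\iota q_\iota\|_2^2 \geq \tau(q)/5$ and $D(v_\iota) \leq K^2 \eps_\iota^{1/2}$. Thus $v = (v_\iota)^{\cU}$ proves the claim.

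Now let $C$ be the commutant of the unitaries $\diag(u_j, y_j)$ in $\mathbb M_2(N^{\cU})$. This von Neumann algebra contains the matrix units $e_{11}$ and $e_{22}$, and $e_{11} C e_{22}$ is the space of intertwiners. The complement of the central support of $e_{11}$ in $C$ has the form $\diag(0, q)$. Being central, it annihilates $e_{11} C e_{22}$ on the right, so $q = 0$ by the claim. Hence $e_{11}$ has central support $1$. Since $e_{11} C e_{11}$ is a factor by hypothesis, so is $C$. The projections $e_{11}$ and $e_{22}$ have equal trace and are therefore equivalent in $C$. A partial isometry between them is a unitary intertwiner.
\end{proof}

\section{Property (T) subfactors of ultrapowers}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $M \subset N^{\cU}$ be a property (T) subfactor with factorial relative commutant, and keep the notation of Section 3.

Suppose first that $\cU$ is countably incomplete. By Theorem~\ref{thm:descent} there are $\eps_\iota > \gamma_\iota(2)$ with $\lim_{\iota \to \cU} \eps_\iota = 0$. Lemma~\ref{lem:kernel} gives finite-dimensional subfactors $A_\iota \subset N$ and unitaries $y_{j,\iota} \in A_\iota$ to which Proposition~\ref{prop:conjugate} applies. We get a unitary $v = (v_\iota)^{\cU}$, with $v_\iota \in \mathrm U(N)$, such that $u_j = v y_j v^*$ for all $j$. The $u_j$ generate $M$, and so
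\[
M \subset \prod_{\iota \to \cU} v_\iota A_\iota v_\iota^*.
\]

If $\cU$ is countably complete, then $N^{\cU} = N$ by separability (see \cite[Lemma 2.2]{BoChIo17}), and the argument of \cite{CoJo85} applies. Choose a compact Markov map $\Phi$ on $N$ with $\max_j \|\Phi(u_j) - u_j\|_2 \leq \delta$. By \eqref{eq:commutator} and \eqref{eq:close}, every $u \in \mathrm U(M)$ satisfies
\[
\re \tau(\Phi(u) u^*) \geq \|\xi\|^2 - 2\|\xi - P\xi\|^2 \geq 1/2.
\]
As $\Phi$ is compact, no sequence of unitaries in $M$ tends weakly to $0$. So $M$ is finite-dimensional, and we take $A_\iota = M$.
\end{proof}

\subsection{Free group factors}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the hypotheses of Theorem~\ref{thm:general}. The group $\mathbb F_n$ is countable and residually finite, so the regular representations of its finite quotients embed $L\mathbb F_n$ into an ultraproduct of matrix algebras.

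Give the $k$th free generator and its inverse the weight $k$, and let $\ell(g)$ be the total weight of the reduced word $g$. Weight the edges of the Cayley tree in the same way. Then $\ell(g^{-1}g') = \| 1_{[e,g]} - 1_{[e,g']} \|^2$ in the weighted $\ell^2$-space of the edges, so $e^{-t\ell}$ is positive definite for $t > 0$ by Schoenberg's theorem. As in \cite{Ha79}, the multipliers $\Phi_t(\lambda_g) = e^{-t\ell(g)} \lambda_g$ are thus Markov maps that converge pointwise in $\|\cdot\|_2$ to the identity as $t \to 0$. Finally,
\[
\sum_{g \in \mathbb F_n} e^{-2\ell(g)} \leq \sum_{r \geq 0} \Big( 2 \sum_{k \geq 1} e^{-2k} \Big)^r < \infty,
\]
so $\Phi_t \in \cS_p$ whenever $pt \geq 2$.
\end{proof}

\begin{rem}
The hypotheses of Theorem~\ref{thm:general} pass to finite tensor products and to amplifications, by tensoring and compressing the maps. The theorem therefore also covers interpolated free group factors and their finite tensor products.
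\end{rem}

\subsection{Elementary equivalence and pseudomatricial factors}

The remaining deductions follow \cite[Section 7]{Pe26}, where the use of irreducible representations of Kazhdan groups is credited to Popa. They apply equally to every factor covered by Theorem~\ref{thm:general}.

\begin{cor}\label{cor:irreducible}
No ultrapower of $N = L\mathbb F_n$ contains a property (T) subfactor with trivial relative commutant.
\end{cor}
\begin{proof}
Such a subfactor would lie in some $\prod_{\iota \to \cU} A_\iota$ by Theorem~\ref{thm:main}. It would then commute with the II$_1$ factor $\prod_{\iota \to \cU} (A_\iota' \cap N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ee}]
Let $M$ be a property (T) factor. Applied to $L^2M$, \eqref{eq:T} reads $\|x - \tau(x)\|_2 \leq \kappa \max_j \|[u_j, x]\|_2$. This inequality passes to any ultrapower $M^{\mathcal V}$, so $M' \cap M^{\mathcal V} = \mathbb C$. By Corollary~\ref{cor:irreducible}, $M^{\mathcal V}$ is not isomorphic to an ultrapower of $L\mathbb F_n$.
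\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
By Corollary~\ref{cor:irreducible}, it suffices to find a property (T) subfactor with trivial relative commutant in $\mathcal M = \prod_{\iota \to \cU} \mathbb M_{n_\iota}(\mathbb C)$, where $\lim_{\iota \to \cU} n_\iota = \infty$. The Prime Number Theorem gives primes $q_\iota$ such that $k_\iota = q_\iota^2 + q_\iota$ satisfies $\lim_{\iota \to \cU} k_\iota / n_\iota = 1$. Passing to corners identifies $\mathcal M$ with $\prod_{\iota \to \cU} \mathbb M_{k_\iota}(\mathbb C)$.

The group $\Gamma = \SL_3(\mathbb Z)$ acts doubly transitively on the $k_\iota + 1$ points of the projective plane over $\mathbb Z/q_\iota\mathbb Z$. The functions of sum zero thus form an irreducible unitary representation $\pi_\iota$ of dimension $k_\iota$. Put $\pi = (\pi_\iota)^{\cU}$ and $M = \pi(\Gamma)'' \subset \mathcal M$.

Since $\Gamma$ has property (T) \cite{BeHaVa08}, there are a finite set $S \subset \Gamma$ and $\kappa > 0$ such that, in any unitary representation, each vector $\xi$ is within $\kappa \max_{g \in S} \|g\xi - \xi\|$ of an invariant vector. For the conjugation action on $\mathbb M_{k_\iota}(\mathbb C)$ this says $\|x - \tau(x)\|_2 \leq \kappa \max_{g \in S} \|[\pi_\iota(g), x]\|_2$. Hence $M' \cap \mathcal M = \mathbb C$, and in particular $M$ is a factor. For the conjugation action on an arbitrary $M$-$M$ bimodule it gives \eqref{eq:T}, so $M$ has property (T).
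\end{proof}

\end{document}
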